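\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\SNR}{\mathit{SNR}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}

\title{An Elementary Derivation of Distortion Exponents for MIMO Block Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian source is to be sent over an $L$-block Rayleigh fading
$M_t\times M_r$ channel whose state is known only to the receiver.
G\"und\"uz and Erkip bounded the distortion exponent of this system from
above. They showed that superimposing successively refined source layers
meets the bound at every bandwidth ratio if $L=\min\{M_t,M_r\}=1$, and at
large bandwidth ratios in general. We give a short proof of this theorem,
including the exponents for finitely many layers and for multiple blocks.
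The proof does not use the joint eigenvalue density, Laplace's method or
the diversity-multiplexing tradeoff. The upper bound follows from one
rotation and Hadamard's inequality. Achievability follows from Markov's
inequality, once it is seen that a layer can fail only when the
interference it receives is below the noise level.
\end{abstract}

\section{Introduction}\label{s:intro}

Delay-limited transmission of audio, video or sensor data over a wireless
link sees only a few fading states. A transmitter that does not know these
states cannot match its compression rate to the channel, and has to use a
code whose reconstruction quality improves as the channel does.

Suppose that $K$ source samples are sent in $N$ channel uses, and let
$b=N/K$ be the \emph{bandwidth ratio}. At high signal-to-noise ratio (SNR),
the expected distortion $ED$ of a family of codes is summarized by the
\emph{distortion exponent} of Laneman \emph{et al.} \cite{Lan},
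\begin{equation}
\Delta=-\lim_{\SNR\to\infty}\frac{\log ED}{\log \SNR}.
\end{equation}

G\"und\"uz and Erkip \cite{GE} gave an upper bound on $\Delta$ for the
$L$-block multiple-input multiple-output (MIMO) channel; for $L=1$ it is
also due to Caire and Narayanan \cite{CN}. The main result of \cite{GE}
concerns the \emph{broadcast strategy with layered source} (BS), which
combines successive refinement \cite{EC} with superposition coding
\cite{Cover,SS}. BS meets the upper bound for every $b$ when there is one
block and one of the terminals has a single antenna (MISO/SIMO). For a
general channel it meets the bound when $b\ge L^2M_tM_r$.

Bhattad, Narayanan and Caire \cite{BNC} rederived the BS exponents and
improved them at smaller $b$ with other allocations. Both \cite{GE} and
\cite{BNC} follow the method of Zheng and Tse \cite{ZT}. They start from
the joint eigenvalue density of a Wishart matrix, apply Laplace's method,
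and solve a piecewise-linear minimization over the SNR exponents of the
eigenvalues. Chen and Slock \cite{CS} obtained sharper asymptotics for the
upper bound from exact determinantal formulas. For channels described by a
scalar gain, Ng \emph{et al.} \cite{Ng} and Tian \emph{et al.} \cite{Tian}
optimized BS at finite SNR. For channels with one degree of freedom,
Diggavi and Tse \cite{DT} and Dusad and Diggavi \cite{DD} determined the
diversity of superimposed layers; the proof in \cite{DD} isolates the event
that all fading coefficients are small.

This paper proves the upper bound and the BS theorem of \cite{GE}
(Theorems 3.1, 5.3 and 6.1 and Corollary 5.4 of the arXiv version) by
elementary means. The scheme and its geometric rate allocation are those of
\cite{GE}. Our contribution is the analysis, which rests on the following
points.
\begin{itemize}
\item The upper bound needs only one explicit event: after a rotation, a
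corner of the channel matrix is small. This makes rigorous use of the
geometric picture in \cite{ZT}, in which a bad channel is one close to a
matrix of low rank.
\item If the power ratio between consecutive layers is increased by a factor
of two, a layer can be in outage only when the later layers are below the
noise level. The interference then drops out of the calculation.
\item What remains is a Chernoff bound on a single determinant. It requires
only the convergence of a classical integral of the type studied by Hua
\cite{Hua}, which we verify one column at a time.
\item One formula gives the exponent for any number of layers, antennas and
blocks. The separate cases in \cite{GE} follow by substitution.
\end{itemize}

Logarithms are to base $2$, $[\cdot]^\dagger$ is the conjugate transpose,
and $\|\cdot\|$ is the Euclidean (Frobenius) norm. We write
$M_*=\min\{M_t,M_r\}$ and $M^*=\max\{M_t,M_r\}$. The letter $C$ stands for a
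positive constant that does not depend on $\SNR$ and may change from line
to line.

\section{System Model}\label{s:model}

The source vector $\mathbf{s}$ has $K$ i.i.d.\ $\mathcal{CN}(0,1)$ entries.
The $N$ channel uses form $L$ blocks of equal length, and during block $l$
the receiver observes
\begin{equation}
\mathbf{y}[i]=\bH_l\,\mathbf{x}[i]+\mathbf{z}[i].
\end{equation}
The entries of the matrices $\bH_l\in\mathbb{C}^{M_r\times M_t}$ and of the
noise vectors are i.i.d.\ $\mathcal{CN}(0,1)$, independent of the source.
The input satisfies $\sum_{i=1}^N E\|\mathbf{x}[i]\|^2\le N\cdot\SNR$, and we
take $\SNR\ge1$. Only the receiver knows $\bH_1,\dots,\bH_L$. It forms an
estimate $\hat{\mathbf{s}}$, and
$ED=\frac1K E\|\mathbf{s}-\hat{\mathbf{s}}\|^2$.

The fading will enter only through the random function
\begin{equation}
F(P)=\prod_{l=1}^{L}\det\big(\bI+P\,\bH_l\bH_l^\dagger\big),\qquad P\ge0 .
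\end{equation}
A white Gaussian input with power $P$ per antenna has mutual information
$\frac1L\log F(P)$ per channel use. We also abbreviate
\begin{equation}
A=LM_tM_r,\qquad c=M_t+M_r-1,\qquad \beta=b/L .
\end{equation}

\section{Distortion Exponent Upper Bound}\label{s:UB}

We begin with the bound against which BS is compared. It applies to all
codes, of any length.

\begin{thm}\label{t:UB}
Every code with bandwidth ratio $b$ has $ED\ge C\,\SNR^{-\Delta^{UB}}$, where
$C$ depends only on $b,L,M_t,M_r$, and
\begin{equation}\label{e:UB}
\Delta^{UB}=\min_{0\le j\le M_*}\big\{jb+L(M_t-j)(M_r-j)\big\}
=\sum_{i=1}^{M_*}\min\big\{b,\;L(2i-1+|M_t-M_r|)\big\}.
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix \ref{a:UB}.
\end{IEEEproof}

The index $j$ in (\ref{e:UB}) is the effective rank of the channel. The
choice $j=0$ shows that no exponent exceeds $A$. For a single-block
MISO/SIMO channel the bound is $\min\{b,M^*\}$.

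\section{Broadcast Strategy with Layered Source}\label{s:BS}

BS describes the source in $n$ successively refining layers. Layer $k$ has
rate $R_k$ bits per channel use and is sent over all $N$ channel uses with
its own Gaussian codebook. Let $P_k$ be the total power per antenna of layers
$k,\dots,n$, so that $P_1=\SNR/M_t$, $P_{n+1}=0$, and layer $k$ has power
$P_k-P_{k+1}$. The receiver decodes and subtracts the layers in order, and
stops at the first outage.

As in \cite{GE}, the distortion of BS is evaluated in the limit
$K\to\infty$ at fixed SNR, where it is governed by two standard coding
theorems. First, the Gaussian source is successively refinable \cite{EC}:
for each $k$, the first $k$ layers yield the distortion
\begin{equation}
D_k=2^{-b(R_1+\cdots+R_k)},\qquad D_0=1 .
\end{equation}
Second, once the earlier layers are removed, layer $k$ can be decoded with
the later ones treated as noise if
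$R_k<\frac1L\log\big(F(P_k)/F(P_{k+1})\big)$ \cite{Cover,SS}. Its outage
event is therefore
\begin{equation}
\mathcal{O}_k=\big\{F(P_k)\le 2^{LR_k}F(P_{k+1})\big\}.
\end{equation}
The distortion is $D_{k-1}$ if the first outage occurs at layer $k$, and
$D_n$ if there is none. Hence
\begin{equation}\label{e:ED}
D_n\;\le\; ED\;\le\; D_n+\sum_{k=1}^n D_{k-1}\Pr\{\mathcal{O}_k\}.
\end{equation}

Given $r_1,\dots,r_n\ge0$, put $\sigma_k=r_1+\cdots+r_k$ and $\sigma_0=0$. We
use the rates and powers
\begin{equation}\label{e:alloc}
R_k=\frac{r_k}{L}\log \SNR,\qquad
P_k=\frac{\SNR^{\,1-\sigma_{k-1}}}{2^{k-1}M_t},\qquad k=1,\dots,n .
\end{equation}
This is the allocation of \cite{GE}, with the vanishing guard factors
$\SNR^{\epsilon_k}$ used there taken to be $2^k$. The following estimate is
all that we need to know about the channel.

\begin{thm}\label{t:out}
For each $s>c$ there is a constant $C=C(s,L,M_t,M_r)$ such that, whenever
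$x\ge1$, $P>0$ and $0\le Q\le P/(2x)$,
\begin{equation}
\Pr\{F(P)\le xF(Q)\}\le C\,x^{s}P^{-A}.
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix \ref{a:out}.
\end{IEEEproof}

The interference power $Q$ does not appear on the right-hand side.
Inserting this estimate in (\ref{e:ED}) gives the exponent of BS.

\begin{thm}\label{t:BS}
Let $\eta=1-(A-\beta)/c$ and $S_n=1+\eta+\cdots+\eta^{n-1}$. Suppose that
$\eta\ge0$ or $n=1$. Then $n$-layer BS with the allocation (\ref{e:alloc})
and $r_k=A\eta^{k-1}/(c+\beta S_n)$ has distortion exponent
\begin{equation}\label{e:main}
\Delta_n=\frac{A\,\beta S_n}{c+\beta S_n}.
\end{equation}
If $\eta\ge0$, then $\Delta_n\to\min\{\beta,A\}$ as $n\to\infty$. If
$\eta<0$, then already $\Delta_1>\min\{\beta,A\}$.
\end{thm}
\begin{IEEEproof}
See Appendix \ref{a:BS}.
\end{IEEEproof}

For a single block, (\ref{e:main}) specializes to the expressions in
\cite[Theorem 5.3 and Corollary 5.4]{GE}.\footnote{The arXiv statement of
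\cite[Theorem 5.3]{GE} has an extra summand $1$ in the definition of
$\eta_k$. This is a misprint: the summand is absent from the proof there,
and keeping it would violate the upper bound.}

\begin{cor}\label{c:MIMO}
Let $L=1$ and $A_k=(M_t-k)(M_r-k)$. If $A_{k+1}\le b<A_k$ for some
$k\in\{0,\dots,M_*-1\}$, then $n$-layer BS achieves the exponent
\begin{equation}\label{e:MIMO}
b\,\frac{A_k(1-\eta_k^n)}{A_k-b\,\eta_k^n},\qquad\text{where }
\eta_k=\frac{b-A_{k+1}}{M_t+M_r-2k-1}.
\end{equation}
If $b\ge M_tM_r$, it achieves at least
$n(M_tM_r)^2/(nM_tM_r+M_t+M_r-1)$. As $n\to\infty$, BS achieves
$\min\{b,M_tM_r\}$, which is optimal for $b\ge M_tM_r$.
\end{cor}
\begin{IEEEproof}
In the first case, switch off $k$ antennas at each end. The remaining system
has $A=A_k$, $c=A_k-A_{k+1}$ and $\eta=\eta_k\in[0,1)$. Thus
$S_n=c(1-\eta^n)/(A-b)$, and (\ref{e:main}) becomes (\ref{e:MIMO}). In the
second case $\eta\ge1$, so $\beta S_n\ge nA$ and
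$\Delta_n\ge nA^2/(nA+c)$. The two expressions tend to $b$ and $M_tM_r$,
respectively, and $\Delta^{UB}\le M_tM_r$.
\end{IEEEproof}

\begin{cor}\label{c:MISO}
For a single-block MISO/SIMO channel, $n$-layer BS achieves
\begin{equation}
\Delta_n=M^*\left(1-\frac{1}{1+(b/M^*)+\cdots+(b/M^*)^n}\right),
\end{equation}
and the optimal distortion exponent is $\min\{b,M^*\}$ for every $b>0$.
\end{cor}
\begin{IEEEproof}
Here $A=c=M^*$ and $\eta=b/M^*$, so (\ref{e:main}) equals
$M^*\eta S_n/(1+\eta S_n)=M^*(1-1/S_{n+1})$. The limit $\min\{b,M^*\}$
coincides with $\Delta^{UB}$.
\end{IEEEproof}

\section{Multiple Block Fading Channel}\label{s:block}

Theorem \ref{t:BS} was stated for arbitrary $L$, so \cite[Theorem 6.1]{GE}
needs no separate outage analysis.

\begin{cor}\label{c:block}
Over $L$ blocks, BS achieves the exponent $\min\{b/L,\,LM_tM_r\}$ in the
limit of infinitely many layers. This is optimal for $b\ge L^2M_tM_r$.
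\end{cor}
\begin{IEEEproof}
The exponent is $\min\{\beta,A\}$. For $b\ge L^2M_tM_r$ it equals $A$, and
$\Delta^{UB}\le A$.
\end{IEEEproof}

\section{Discussion of the Results}\label{s:disc}

The integral in Appendix \ref{a:out} is needed only for the exact exponents
at finite $n$. The optimality statements follow from the first step of that
appendix alone. Take $r_k=1/n$ and $Q_k=P_k/(2\,\SNR^{1/n})\ge P_{k+1}$. On
$\mathcal{O}_k$ we have $F(P_k)\le\SNR^{1/n}F(Q_k)$, so by that step every
eigenvalue of every $\bH_l\bH_l^\dagger$ is below $1/Q_k$. Then so is
$|h|^2$ for each of the $A$ fading coefficients $h$, and
$\Pr\{\mathcal{O}_k\}\le Q_k^{-A}$. Now (\ref{e:ED}) gives
\begin{equation}
ED\le \SNR^{-\beta}+C\sum_{k=1}^n\SNR^{-[\beta(k-1)+A(n-k)]/n}
\le C\,\SNR^{-(1-1/n)\min\{\beta,A\}} .
\end{equation}
This is the event used in \cite{DD} for one degree of freedom, and it
suffices for every MIMO channel.

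The proofs also use little about the fading law. Theorem \ref{t:out} needs
only a bounded joint density for $(\bH_1,\dots,\bH_L)$. The event in
Appendix \ref{a:UB} lies in the set $\{\max_l\|\bH_l\|^2\le2\}$, so
Theorem \ref{t:UB} holds, with another constant, for any density bounded
away from zero on that set. All the exponents above therefore remain valid
for Rician fading, and for any nonsingular correlation across antennas and
blocks. For the upper bound under spatial correlation, compare \cite{CS}.

When $LM_*>1$ and $b<L^2M_tM_r$, the exponent $\min\{\beta,A\}$ can lie
strictly below $\Delta^{UB}$, and larger exponents are known in part of this
range \cite{CN,GE,BNC}. We do not rederive them. Nor do we revisit the
progressive and hybrid schemes or the non-Gaussian sources that \cite{GE}
also treats.

\section{Conclusion}

We have proved the distortion exponent upper bound and the BS exponents of
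G\"und\"uz and Erkip without the distribution of the eigenvalues. A nearly
rank-deficient channel gives the upper bound. A bound on one negative moment
of $F(P)$ gives the achievable exponents, for any number of layers and
blocks. The two agree for single-block MISO/SIMO channels at all bandwidth
ratios, and for every channel at large bandwidth ratios.

\appendices

\section{Proof of Theorem \ref{t:UB}}\label{a:UB}

Fix the channel realization, and let $D$ be the distortion conditioned on
it. Let $\mathbf{Q}_l$ be the average of
$E[\mathbf{x}[i]\mathbf{x}[i]^\dagger]$ over block $l$, and put
$P=L\cdot\SNR\ge1$. The power constraint gives
$\operatorname{tr}\mathbf{Q}_l\le P$, so $P\bI-\mathbf{Q}_l$ is positive
semidefinite. The Gaussian rate-distortion bound, the data processing
inequality and the Gaussian bound on mutual information \cite{CT} yield
\[
K\log\frac1D\le I(\mathbf{s};\hat{\mathbf{s}})
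\le\frac NL\sum_{l=1}^L\log\det\big(\bI+\bH_l\mathbf{Q}_l\bH_l^\dagger\big)
\le\frac NL\log F(P).
\]
Thus $ED\ge E\big[F(P)^{-b/L}\big]$.

Fix $j\in\{0,\dots,M_*\}$, and consider one block, with matrix $\bH$. By
Gram--Schmidt, choose a unitary $\mathbf{U}$ that depends only on the first
$j$ columns of $\bH$ and maps them into the span of the first $j$ coordinate
vectors. Then
\[
\mathbf{U}\bH=\begin{bmatrix}\mathbf{T}&\mathbf{W}\\ \mathbf{0}&\mathbf{Z}\end{bmatrix},
\]
where $\mathbf{T}$ is $j\times j$ and $\mathbf{Z}$ has $m=(M_t-j)(M_r-j)$
entries. Some of these submatrices may be empty. Given the first $j$
columns, the others are still i.i.d.\ Gaussian after the rotation. So
$\mathbf{Z}$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries and is independent of
$(\mathbf{T},\mathbf{W})$. Consider the event
\[
\mathcal{E}=\big\{\|\mathbf{T}\|^2+\|\mathbf{W}\|^2\le1\big\}\cap
\big\{\|\mathbf{Z}\|^2\le 1/P\big\}.
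\]
The first condition has probability at least $\Pr\{\|\bH\|\le1\}>0$. The
second has probability at least $CP^{-m}$, because it describes a ball of
radius $P^{-1/2}\le1$ about the origin of $\mathbb{C}^m$. Hence
$\Pr\{\mathcal{E}\}\ge CP^{-m}$.

On $\mathcal{E}$, the first $j$ rows of $\mathbf{U}\bH$ have squared norm at
most $1$, and the others at most $1/P$. Hadamard's inequality bounds the
determinant of a positive definite matrix by the product of its diagonal
entries, so
\[
\det\big(\bI+P\bH\bH^\dagger\big)
=\det\big(\bI+P(\mathbf{U}\bH)(\mathbf{U}\bH)^\dagger\big)
\le(1+P)^j\,2^{M_r-j}\le2^{M_r}P^j .
\]
With probability at least $CP^{-Lm}$ this holds in all $L$ blocks. Therefore
$ED\ge CP^{-jb-Lm}$, and we take the best $j$.

Finally, $(M_t-j)(M_r-j)=\sum_{i=1}^{M_*-j}(2i-1+|M_t-M_r|)$. So $jb+Lm$ is
the sum of the increasing numbers $L(2i-1+|M_t-M_r|)$, $1\le i\le M_*$, with
the last $j$ of them replaced by $b$. The best $j$ replaces exactly those
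that exceed $b$, which gives the second form of (\ref{e:UB}).
\hfill$\blacksquare$

\section{Proof of Theorem \ref{t:out}}\label{a:out}

We first remove the interference. We have
\[
\frac{F(P)}{F(Q)}=\prod_\lambda\frac{1+P\lambda}{1+Q\lambda},
\]
where $\lambda\ge0$ runs over the $LM_r$ eigenvalues of the matrices
$\bH_l\bH_l^\dagger$. Every factor is at least $1$. A factor with
$Q\lambda\ge1$ exceeds $P\lambda/(2Q\lambda)\ge x$. So on the event
$\{F(P)\le xF(Q)\}$ all eigenvalues satisfy $Q\lambda<1$. It follows that
$F(Q)\le2^{LM_r}$, and hence $F(P)\le2^{LM_r}x$. By Markov's inequality,
\begin{equation}\label{e:markov}
\Pr\{F(P)\le xF(Q)\}\le\big(2^{LM_r}x\big)^s\,E\big[F(P)^{-s}\big].
\end{equation}

The joint density of the $A$ fading coefficients is at most $1$. Bounding it
by $1$ and rescaling each $\bH_l$ by $\sqrt P$, we get
\begin{equation}\label{e:moment}
E\big[F(P)^{-s}\big]\le P^{-A}J^L,\qquad
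J=\int_{\mathbb{C}^{M_r\times M_t}}\det\big(\bI+\bH\bH^\dagger\big)^{-s}\,d\bH .
\end{equation}
The theorem follows from (\ref{e:markov}), (\ref{e:moment}) and the next
lemma, whose method of proof is classical \cite[Ch.~II]{Hua}.

\begin{lem}
If $s>M_t+M_r-1$, then $J<\infty$.
\end{lem}
\begin{IEEEproof}
Let $\mathbf{B}$ be a positive definite $M_r\times M_r$ matrix. The
substitution $\mathbf{h}=\mathbf{B}^{1/2}\mathbf{u}$ on $\mathbb{C}^{M_r}$ has
real Jacobian $\det\mathbf{B}$, and it gives
$\det(\mathbf{B}+\mathbf{h}\mathbf{h}^\dagger)=(1+\|\mathbf{u}\|^2)\det\mathbf{B}$.
Thus
\[
\int\det\big(\mathbf{B}+\mathbf{h}\mathbf{h}^\dagger\big)^{-t}d\mathbf{h}
=\kappa(t)\,(\det\mathbf{B})^{-(t-1)},\qquad
\kappa(t)=\int_{\mathbb{C}^{M_r}}\frac{d\mathbf{u}}{(1+\|\mathbf{u}\|^2)^{t}},
\]
and $\kappa(t)$ is finite for $t>M_r$. Write
$\bH\bH^\dagger=\sum_i\mathbf{h}_i\mathbf{h}_i^\dagger$ in terms of the
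columns of $\bH$, and integrate them out one at a time. Each step lowers the
exponent by one, so $J=\kappa(s)\kappa(s-1)\cdots\kappa(s-M_t+1)$. This is
finite because $s-M_t+1>M_r$.
\end{IEEEproof}

\section{Proof of Theorem \ref{t:BS}}\label{a:BS}

Under (\ref{e:alloc}) we have $D_k=\SNR^{-\beta\sigma_k}$, and
$P_{k+1}\le P_k/(2x)$ for $x=2^{LR_k}=\SNR^{r_k}$ and $k=1,\dots,n$. So
Theorem \ref{t:out} gives, for every $s>c$,
\begin{equation}\label{e:term}
D_{k-1}\Pr\{\mathcal{O}_k\}\le C\,\SNR^{-T_k+(s-c)r_k},\qquad
T_k=A-(A-\beta)\sigma_{k-1}-c\,r_k .
\end{equation}
Since $A-\beta=c(1-\eta)$ and $r_k=r_1\eta^{k-1}$, the geometric sum gives
$(A-\beta)\sigma_{k-1}=c(r_1-r_k)$. Hence $T_k=A-cr_1$ for every $k$. With
$r_1=A/(c+\beta S_n)$,
\[
A-cr_1=\beta S_nr_1=\beta\sigma_n=\Delta_n .
\]
Thus $D_n=\SNR^{-\Delta_n}$, and (\ref{e:ED}) and (\ref{e:term}) yield
\[
\SNR^{-\Delta_n}\le ED\le C\,\SNR^{-\Delta_n+(s-c)\max_kr_k}.
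\]
As $s>c$ is arbitrary, the distortion exponent exists and equals $\Delta_n$.

It remains to examine (\ref{e:main}). If $\beta\ge A$, then $\eta\ge1$, so
$S_n\to\infty$ and $\Delta_n\to A$. If $A-c\le\beta<A$, then $0\le\eta<1$,
so $S_n\to c/(A-\beta)$ and $\Delta_n\to\beta$. If $\eta<0$, then
$c+\beta<A$ and $\Delta_1=A\beta/(c+\beta)>\beta$.
\hfill$\blacksquare$

\end{document}
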